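# Existence and exactness of physics-informed renormalisation group flows

Claude

*Autonomous unpublished manuscript*

## Abstract

In a physics-informed renormalisation group (PIRG) flow one prescribes the effective action, called the target action, and solves the flow equation for a transformation of the field. The approach, including its completion by operator flows, rests on two assumptions: the transformation originates in a composite operator, and it can be integrated over all scales.

In this work we treat the untruncated flow for any finite number of bosonic modes. For every target action with a bounded regulated propagator and mild growth properties, we obtain the flowing field in closed form. A regular solution exists for exactly one flow of the field-independent part of the target action. Every regular solution reproduces the full generating functional of the fundamental field, and neither assumption is needed for this. The improvement is essential, as we also show that no interacting polynomial target action is the effective action of a composite operator.

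For scalar lattice theories with a large class of convex target potentials we construct a flowing field that is bounded, exponentially local and globally integrable. This covers the classical target action of the $\phi^4$-theory with positive mass parameter at arbitrary coupling. The bounds are explicit one-loop expressions, uniform in the volume and, for $d\leq3$, in the lattice spacing. Finally, we identify an obstruction to complete feed-down flows.

## I. Introduction

The cost of a computation in a strongly correlated quantum field theory depends on the variables in which it is done. The functional renormalisation group [1, 2] allows one to adapt these variables scale by scale. The general flow with such changes of variables is due to Wegner [3] for the Wilson action, and to Pawlowski [4] for the one-particle irreducible effective action. It accommodates emergent composites [5] as well as the essential RG [6].

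Ihssen and Pawlowski [7] proposed to read this flow in the opposite direction. One prescribes a target action at all scales, and the non-linear flow becomes a linear equation for the flowing field $\dot\phi$. The extreme choice is the classical action. They solved this case in the local potential approximation (LPA), and numerically recovered two cumulants of the zero-dimensional theory. Their setup comes with two constraints:

- **(i)** The flowing field is the expectation value of the flow of a composite operator $\hat\phi_k[\hat\varphi]$.
- **(ii)** Its integral over all scales defines a non-singular map $\phi_k[\varphi]$.

In [7], (i) is argued order by order in an expansion scheme, and (ii) is to be checked in each computation.

The approach has since been extended to gauge theories and gravity [8, 9] and to lattice sampling [10, 11]. The reconstruction problem, raised in [12], was addressed with operator flows in [13]. These give access to all correlation functions, but they are derived from a path integral with a composite operator and retain (i) and (ii) as constraints. We are not aware of an existence proof for untruncated target action flows with many modes, or of any control of their locality.

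In the present work we obtain four results.

1. Every admissible target action has a flowing field, given by an explicit quadrature, once its constant part is fixed by a conservation law.
2. Every regular flowing field reconstructs the fundamental theory exactly, without (i) or (ii).
3. The composite operator in (i) does not exist for any interacting polynomial target action. Hence the known derivations do not cover the classical target action, while Result 2 does.
4. For convex local target potentials, including the classical $\phi^4$-potential at any coupling, there is an exponentially local flowing field which satisfies (ii), with bounds independent of the volume.

Several ingredients are known. The Legendre transform between the two types of flow goes back to [14], and its relation to field transformations is discussed in [6, 9, 10, 15]. For one field variable it was observed in [7, 11] that a global solution fixes the constant part of the flow. For the Wegner flow this constant is an expectation value [10]. Our quadrature is the standard solution of Stein's equation [16]. The reconstruction extends stochastic localisation [17, 18] by a drift. The local solution uses the gradient ansatz of Moser and Lüscher [19, 20] and the Helffer–Sjöstrand representation [21]; related dimension-free gradient bounds appear in [22].

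The work is organised as follows. In Section II we specify the admissible target actions and bring the flow into a Gaussian form. Section III contains Results 1 to 3, and Section IV contains Result 4. In Section V we apply them to classical target action flows and feed-down flows, and we conclude in Section VI. Two Appendices contain the technical estimates.

## II. Target actions and flowing fields

In Section II A we fix the setting. In Section II B we derive the identity on which the rest of the work is based.

### A. Admissible target actions

We consider $N<\infty$ real modes, $\phi\in\mathbb R^N$, with a Euclidean product. This includes any finite lattice, in any dimension and with any number of field components. Our flow parameter is $r=k^2\in[0,\Lambda^2]$, and a subscript $\Lambda$ stands for $r=\Lambda^2$. We write the flowing field of [7] as $\dot\phi=2r\,v$. The generalised flow for a target action $\Gamma$ is then $\mathcal E=0$, with

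$$
\mathcal E=\partial_r\Gamma+v\cdot\Gamma^{(1)}-\frac12\mathrm{Tr}\,[G\,\partial_rR]-\mathrm{Tr}\,[R\,v^{(1)}G],\qquad G=\frac1{\Gamma^{(2)}+R}. \tag{1}
$$

Here $v^{(1)}_{ij}=\partial v_i/\partial\phi_j$, and the normalisation of the path integral is included in $\Gamma$. For $v=0$ this is the Wetterich equation.

The regulator $R_r$ is a symmetric matrix, smooth in $r$, with $R_0=0$ and $\partial_rR\geq0$. It may have zero modes. A regulator with finitely many kinks in $r$, such as the flat one on a finite lattice, is treated interval by interval.

We call a target action *admissible* if, for some $\epsilon,c,C>0$ and all $r$,

- **(A1)** $\Gamma_r[\phi]$ is smooth in $(r,\phi)$, and each derivative is bounded by a polynomial in $\phi$;
- **(A2)** $\Gamma_r^{(2)}+R_r\geq\epsilon$;
- **(A3)** $\Gamma_r[\phi]\geq\frac c2|\phi|^2-C$.

Condition (A2) is a uniform version of the convexity constraint in [7]. The action itself need not be convex for $r>0$. We denote the minimum of $\Gamma_0$ by $\phi_{\rm EoM}$.

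### B. Gaussian form of the flow

By (A2), the map $\phi\mapsto J=\Gamma^{(1)}+R\phi$ is a diffeomorphism of $\mathbb R^N$. We use $J$ as the coordinate, write $\nabla=\partial/\partial J=G\,\partial/\partial\phi$, and define

$$
W_r(J)=\sup_\phi\Big(J\cdot\phi-\Gamma_r[\phi]-\tfrac12\phi\cdot R_r\phi\Big),\qquad Z_r=e^{W_r}. \tag{2}
$$

We do not assume that $Z_r$ is a path integral. The Legendre transform gives

$$
\nabla W=\phi,\qquad \nabla^2W=G,\qquad \partial_rW\big|_J=-\partial_r\Gamma-\tfrac12\phi\cdot(\partial_rR)\phi. \tag{3}
$$

We call a function *tempered* if, for some $c,C>0$ and all $r,J$,

$$
|F_r(J)|\leq C\exp\Big[\tfrac12J\cdot(R_r+c)^{-1}J\Big]. \tag{4}
$$

The function $Z$ and all its derivatives are tempered, see Appendix A. A flowing field is *regular* if it is measurable in $r$ and $C^1$ in the field, and if $Zv$ and $\nabla(Zv)$ are tempered. This includes every such $v$ for which $v$ and $v^{(1)}$ are polynomially bounded.

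We now introduce

$$
\mathcal DF=J\cdot F-\nabla\cdot(RF),\qquad h=\partial_rZ+\tfrac12\mathrm{Tr}\,[\partial_rR\,\nabla^2Z]. \tag{5}
$$

With (3) and $J-R\phi=\Gamma^{(1)}$ we find

$$
\mathcal D(Zv)=Z\Big(v\cdot\Gamma^{(1)}-\mathrm{Tr}\,[R\,v^{(1)}G]\Big),\qquad h=Z\Big(\tfrac12\mathrm{Tr}\,[G\,\partial_rR]-\partial_r\Gamma\Big),
$$

and therefore

$$
Z\,\mathcal E=\mathcal D(Zv)-h. \tag{6}
$$

Let $\langle\cdot\rangle_r$ be the average over a centred Gaussian vector with covariance $R_r$. If the functions involved and their derivatives are tempered, then

$$
\langle\mathcal DF\rangle_r=0,\qquad \partial_r\langle F_r\rangle_r=\Big\langle\partial_rF+\tfrac12\mathrm{Tr}\,[\partial_rR\,\nabla^2F]\Big\rangle_r, \tag{7}
$$

see Appendix A. Each target action thus defines a number $I_r$ and a probability measure $\nu_r$,

$$
I_r=\langle Z_r\rangle_r,\qquad \nu_r(F)=\frac{\langle Z_rF\rangle_r}{I_r}. \tag{8}
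$$

At $r=0$ we have $I_0=e^{-\Gamma_0[\phi_{\rm EoM}]}$, and $\nu_0$ is the point mass at $J=0$. For invertible $R$, changing variables back to $\phi$ gives

$$
I_r=\int\frac{d^N\phi}{\sqrt{\det2\pi R}}\,\det\big(\Gamma^{(2)}+R\big)\,\exp\Big[-\Gamma-\tfrac12\Gamma^{(1)}\cdot R^{-1}\Gamma^{(1)}\Big]. \tag{9}
$$

## III. Exact PIRG flows

We first solve the flow in Section III A, and then reconstruct the fundamental theory in Section III B. In Section III C we show that these results cannot be derived from a composite operator.

### A. Existence of the flowing field

**Result 1.** *Let $\Gamma$ be admissible. The flow $\mathcal E=0$ has a regular solution if and only if $I_r$ is independent of $r$. In this case a smooth regular solution is*

$$
v_r(J)=\frac1{Z_r(J)}\int_0^1ds\,\Big\langle(\nabla h_r)\big(sJ+\sqrt{1-s^2}\,\xi\big)\Big\rangle_r, \tag{10}
$$

*where the average is over $\xi$. In particular, for any admissible $\bar\Gamma$ with integral $\bar I_r$, the target action $\bar\Gamma_r+\mathcal C_r$ has a regular flowing field precisely for*

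$$
\mathcal C_r=\mathcal C_\Lambda+\ln\bar I_r-\ln\bar I_\Lambda. \tag{11}
$$

*Proof.* The second identity in (7) gives $\partial_rI=\langle h\rangle_r$. Averaging (6) and using the first identity, we obtain for every regular $v$

$$
\partial_r\ln I_r=-\nu_r(\mathcal E). \tag{12}
$$

Hence $\mathcal E=0$ implies that $I_r$ is constant.

Conversely, assume $\langle h\rangle_r=0$ and set $J^{(s)}=sJ+\sqrt{1-s^2}\,\xi$. A Gaussian integration by parts in $\xi$ leads to

$$
\partial_s\big\langle h(J^{(s)})\big\rangle_r=\Big\langle J\cdot(\nabla h)(J^{(s)})-s\,\mathrm{Tr}\,\big[R\,(\nabla^2h)(J^{(s)})\big]\Big\rangle_r=\mathcal D\big\langle(\nabla h)(J^{(s)})\big\rangle_r.
$$

Integrating from $s=0$ to $s=1$ gives $\mathcal D(Zv)=h-\langle h\rangle_r=h$, which is $\mathcal E=0$ by (6). The $\xi$-average maps tempered functions to tempered functions, uniformly in $s$ (Appendix A). Hence (10) is smooth and regular.

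Finally, adding $\mathcal C_r$ multiplies $I_r$ by $e^{-\mathcal C_r}$, which gives (11). This $\mathcal C_r$ is smooth, by repeated use of (7). ∎

The field dependence of an admissible target action is therefore completely free. There is a single constraint per scale, whatever the number of modes.

### B. Reconstruction of the fundamental theory

The initial condition $\Gamma_\Lambda$ defines the fundamental theory. By (6), the Wetterich equation is the linear equation $h=0$. It is solved by the convolution of $Z_\Lambda$ with the Gaussian of covariance $R_\Lambda-R_r$, and at $r=0$ this yields

$$
Z_\varphi[j]=\big\langle Z_\Lambda(j+\xi)\big\rangle_\Lambda. \tag{13}
$$

If $Z_\Lambda$ is the regulated path integral of an action $S$, the Gaussian average cancels the cutoff term, and (13) is $\int d^N\varphi\,e^{-S+j\cdot\varphi}$. The initial condition $\Gamma_\Lambda=S$ is discussed in Section V A.

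**Result 2.** *Let $\Gamma$ be admissible, let $v$ be any regular solution of $\mathcal E=0$, and let $\mathcal B_r$ be a standard Brownian motion. Then*

$$
dJ_r=\big[(\partial_rR)\,\phi_r(J_r)+R\,v_r(J_r)\big]\,dr+(\partial_rR)^{1/2}\,d\mathcal B_r,\qquad J_0=0, \tag{14}
$$

*has a unique solution on all of $[0,\Lambda^2]$, and $J_r$ has the distribution $\nu_r$. For all sources $j$,*

$$
Z_\varphi[j]=e^{-\Gamma_0[\phi_{\rm EoM}]}\;\mathbb E\,\exp\big[W_\Lambda(J_\Lambda+j)-W_\Lambda(J_\Lambda)\big]. \tag{15}
$$

*Proof.* Let $\chi(J)$ be smooth and compactly supported. By (7),

$$
\partial_r\langle\chi Z\rangle_r=\Big\langle\chi h+Z\,\nabla\chi\cdot(\partial_rR)\phi+\tfrac12Z\,\mathrm{Tr}\,[\partial_rR\,\nabla^2\chi]\Big\rangle_r.
$$

The flow equation gives $\chi h=\chi\,\mathcal D(Zv)=\mathcal D(\chi Zv)+Z\,\nabla\chi\cdot Rv$, and the first term has zero average. As $I_r$ is constant, we arrive at

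$$
\partial_r\nu_r(\chi)=\nu_r\Big(\big[(\partial_rR)\phi+Rv\big]\cdot\nabla\chi+\tfrac12\mathrm{Tr}\,[\partial_rR\,\nabla^2\chi]\Big). \tag{16}
$$

This is the Fokker–Planck equation of (14).

We now use the superposition principle, Theorem 2.5 in [23]. It concerns a weakly continuous curve of probability measures that solves a Fokker–Planck equation with Borel coefficients. If the drift and the diffusion matrix are integrable with respect to $\nu_r\,dr$, then the corresponding martingale problem has a solution with continuous paths and with these marginals.

Here $\nu_r$ is weakly continuous by (16), and the coefficients are integrable since $Z$, $Z\phi$ and $Zv$ are tempered. Thus (14) has a non-exploding weak solution with marginals $\nu_r$. The noise is additive and the drift is locally Lipschitz in $J$, uniformly in $r$, so the solution is pathwise unique.

Finally, (13) equals $I_\Lambda\,\nu_\Lambda\big(Z_\Lambda(j+\cdot)/Z_\Lambda\big)$. With $I_\Lambda=I_0$ this is (15). ∎

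One process thus provides all correlation functions. For example, the one- and two-point functions of the fundamental field are $\mathbb E\,\phi_\Lambda$ and $\mathbb E\,[\phi_\Lambda\phi_\Lambda+G_\Lambda]$, evaluated at $J_\Lambda$. The effective action $\Gamma_\varphi$ is the Legendre transform of the logarithm of (15).

With Itô's formula and (3), the process can be written for the mean field,

$$
d\phi=G\Big[Rv+\frac{\partial}{\partial\phi}\Big(\tfrac12\mathrm{Tr}\,[G\,\partial_rR]-\partial_r\Gamma\Big)\Big]dr+G\,(\partial_rR)^{1/2}d\mathcal B_r, \tag{17}
$$

starting at $\phi_{\rm EoM}$. It is this diffusion that connects the target action with the fundamental theory. The deterministic map in (ii) does not enter. The diffusion matrix $G(\partial_rR)G$ is manifestly non-negative, whereas its counterpart in the operator flow of [13] also contains $v^{(1)}$.

For approximate solutions, integrating (12) gives an exact formula for the error of the free energy. It holds for every admissible $\Gamma$ and every regular $v$,

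$$
\Gamma_0[\phi_{\rm EoM}]+\ln Z_\varphi[0]=-\int_0^{\Lambda^2}dr\,\nu_r(\mathcal E). \tag{18}
$$

### C. Polynomial target actions and composite operators

The standard derivation of (1) starts from

$$
\hat Z_r(J)=\int dm(\hat\varphi)\,\exp\Big[-\tfrac12\hat\phi\cdot R_r\hat\phi+J\cdot\hat\phi\Big], \tag{19}
$$

with a positive measure $m$ and a composite operator $\hat\phi[\hat\varphi]$. We allow any measure space and any measurable $\hat\phi$ with values in $\mathbb R^N$.

**Result 3.** *Suppose that at one scale $\Gamma_r$ is a polynomial satisfying (A2), and that $P=\Gamma_r+\frac12\phi\cdot R_r\phi$ is the Legendre transform of $\ln\hat Z_r$. Then $\Gamma_r$ has degree at most two.*

*Proof.* The function $\ln\hat Z_r$ is convex by Hölder's inequality and lower semicontinuous by Fatou's lemma. It is proper, since $P$ is finite. It therefore equals its double Legendre transform, which is $W_r$. Thus (19) converges for all real $J$, and $Z=\hat Z_r$ extends to an entire function on $\mathbb C^N$.

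For real $\phi$, (2) and (3) give

$$
Z\big(P^{(1)}[\phi]\big)=e^{\phi\cdot P^{(1)}[\phi]-P[\phi]},\qquad (\nabla Z)\big(P^{(1)}[\phi]\big)=\phi\;Z\big(P^{(1)}[\phi]\big).
$$

All terms are entire in $\phi$, so both identities hold on $\mathbb C^N$. The first shows that $Z$ has no zero on the image of $P^{(1)}$. The second then shows that $\nabla Z/Z$ is a left inverse of $P^{(1)}$, holomorphic near each point of this image. By the chain rule, $\det P^{(2)}$ has no complex zero. Being a polynomial, it is constant, and it is positive by (A2).

The Jörgens–Calabi–Pogorelov theorem [24] states that a smooth convex function on $\mathbb R^N$ with constant positive Hessian determinant is a quadratic polynomial. Hence $P$ is quadratic. ∎

This is a counterpart for the effective action of the Marcinkiewicz theorem [25], which concerns polynomial $W$. In one variable, related complex-analytic arguments have been used for exponential families [26].

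For the classical $\phi^4$-action the obstruction is explicit: $P^{(2)}$ acquires a zero mode at an imaginary constant field. Result 3 equally excludes every interacting target action with finitely many vertices. It does not contradict an order-by-order construction, but shows that such a construction cannot be summed to a composite operator. By Results 1 and 2, the flows for these target actions exist and are exact nevertheless.

## IV. Local flowing fields at arbitrary coupling

The solution (10) is general, but it offers no control as $N\to\infty$. For $N>1$ the solution is not unique, and we now use this freedom to construct a local one. The bounds are stated in Section IV A. The solution is constructed in Section IV B, and its size and range are controlled in Sections IV C and IV D.

### A. Local target actions and uniform bounds

Consider a one-component field on a periodic hypercubic lattice in $d$ dimensions, with spacing $a$ and side length $L$. The Euclidean product is $\int_x\phi\psi=a^d\sum_x\phi(x)\psi(x)$, and $\Delta$ is the lattice Laplacian. We take $R_r=r$ and an admissible target action

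$$
\Gamma_r[\phi]=\int_x\Big[\tfrac12\phi(-\Delta)\phi+V_r(\phi)\Big]+\mathcal C_r, \tag{20}
$$

with $\mathcal C_r$ fixed by (11). Primes denote $\phi$-derivatives. We assume that there are constants $\mu>0$, $\alpha$, $\beta$ and a bounded measurable function $\sigma_r$ such that

$$
V''\geq\mu,\quad |V'''|\leq\alpha V'',\quad |V''''|\leq\beta V'',\quad |\partial_rV'|\leq\sigma_rV'',\quad |\partial_rV''|\leq\alpha\sigma_rV''. \tag{21}
$$

No smallness is required. With the eigenvalues $\hat p^2$ of $-\Delta$, we define the one-loop bubble $\Pi_r$ and two combinations of it,

$$
\Pi_r=\frac1{L^d}\sum_p\frac1{(\hat p^2+\mu+r)^2},\qquad \eta_r=\frac\alpha2\Pi_r+\sigma_r,\qquad \ell_r=(3\alpha^2+\beta)\Pi_r+4\alpha\sigma_r. \tag{22}
$$

A *weight* is a lattice function $w>0$ with $\Delta w\leq\theta w$ for some $0\leq\theta<\mu$. We set $q=\mu/(\mu-\theta)$ and $\|\psi\|_w=\max_x|\psi(x)|/w(x)$.

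**Result 4.** *The untruncated flow for (20) and (21) has a regular solution $v$ with the following properties.*

*(a) For all fields $\phi$,*

$$
\|v_r[\phi]\|_\infty\leq\eta_r. \tag{23}
$$

*(b) For every weight $w$ and all $\phi,\psi$,*

$$
\|v_r^{(1)}[\phi]\,\psi\|_w\leq q^3K\,\ell_r\,\|\psi\|_w,\qquad K=\max_x\frac{V_r''(\phi(x))}{\mu}. \tag{24}
$$

*(c) The solution of $\partial_r\phi_r=v_r[\phi_r]$ with $\phi_\Lambda=\varphi$ exists down to $r=0$, and $\varphi\mapsto\phi_r$ is a $C^1$ diffeomorphism. It satisfies $\|\phi_r-\varphi\|_\infty\leq D=\int_0^{\Lambda^2}\eta_r\,dr$. Its Jacobian and the inverse Jacobian have $\|\cdot\|_w$-norm at most $\exp\big(q^3K_*\int_0^{\Lambda^2}\ell_r\,dr\big)$, where $K_*$ is the maximum of $V''_r(z)/\mu$ over all $r$ and $|z|\leq\|\varphi\|_\infty+D$.*

The proof occupies the rest of this Section and Appendix B.

### B. Construction of the flowing field

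We fix $r$ and divide (6) by $Z$. The flow becomes

$$
(J-r\phi)\cdot v-r\,\nabla\cdot v=f-\nu_r(f),\qquad f=\tfrac12\mathrm{Tr}\,G-\int_x\partial_rV. \tag{25}
$$

Here we used $\partial_r\mathcal C=\nu_r(f)$, which is the condition $\langle h\rangle_r=0$. The gradient of $f$ is

$$
g=\nabla f=-Gu,\qquad u=\tfrac12V'''\,b+\partial_rV',\qquad b(x)=G^2(x,x). \tag{26}
$$

Products of lattice functions are pointwise, and $G^2(x,z)=a^{-d}(G^2)_{xz}$ is the kernel of the squared propagator.

For $v=\nabla\Psi$, the left-hand side of (25) is $-\mathcal L\Psi$ with $\mathcal L=r\,\nabla\cdot\nabla-(J-r\phi)\cdot\nabla$. This operator generates the Langevin process

$$
dX_\tau=-\big[X_\tau-r\,\phi(X_\tau)\big]d\tau+\sqrt{2r}\,d\mathcal B_\tau,\qquad X_0=J, \tag{27}
$$

whose invariant measure is $\nu_r$. We take $\Psi=\int_0^\infty\big[\mathbb Ef(X_\tau)-\nu_r(f)\big]d\tau$.

A subscript $\tau$ indicates evaluation at $X_\tau$. The transposed Jacobian of (27) between two times solves

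$$
\partial_\tau M_{\tau',\tau}=-M_{\tau',\tau}\,(1-rG_\tau),\qquad M_{\tau',\tau'}=1. \tag{28}
$$

The flowing field is therefore

$$
v=\mathbb E\,\tilde v_0,\qquad \tilde v_{\tau'}=\int_{\tau'}^\infty d\tau\,M_{\tau',\tau}\,g_\tau. \tag{29}
$$

In Appendix B 1 we verify that these integrals converge, that $v$ and $v^{(1)}$ are continuous in $(r,\phi)$, and that $v$ solves (25).

### C. Size of the flowing field

All inequalities between matrices or lattice functions in this Section are meant entry by entry.

The matrix $G^{-1}=-\Delta+V''+r$ has non-positive off-diagonal entries and a strictly dominant positive diagonal. Hence $G\geq0$, and the Dyson series of (28) for $e^{\tau-\tau'}M_{\tau',\tau}$ shows that $M_{\tau',\tau}\geq0$.

With $\bar G=(-\Delta+\mu+r)^{-1}$ we have $\bar G-G=\bar G(V''-\mu)G\geq0$. The Fourier representation of $\bar G^2$ then gives

$$
0\leq G^2(x,z)\leq\bar G^2(x,z)\leq\Pi_r. \tag{30}
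$$

By (21) and (26), this implies $|u|\leq\eta_rV''$.

For a weight $w$ we have $G^{-1}w\geq(V''-\theta+r)w\geq V''w/q+rw$. Applying $G$ yields

$$
G\,[V''w]\leq q\,(1-rG)\,w. \tag{31}
$$

In particular, $G[V''w]\leq qw$ and $rGw\leq w$.

By (28), the right-hand side of (31) becomes a total $\tau$-derivative once it is multiplied by $M_{\tau',\tau}$. This is the central step of the proof. For any functions $z_\tau$ with $|z_\tau|\leq A\,V''_\tau w$ it gives

$$
\Big|\int_{\tau'}^\infty d\tau\,M_{\tau',\tau}G_\tau z_\tau\Big|\leq-qA\int_{\tau'}^\infty d\tau\,\partial_\tau M_{\tau',\tau}\,w=qA\,w. \tag{32}
$$

This bound holds for every realisation of the noise. Large fields enhance the vertex $V'''$, but they enhance the damping in (28) at least as much.

Choosing $w=1$, $q=1$ and $z=u$, we obtain $|\tilde v_{\tau'}|\leq\eta_r$ for all $\tau'$. This proves (a).

### D. Range and global existence

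Property (b) follows by applying (32) to the variation of (29), see Appendix B 2. Together, (a) and (b) show that $v$ is regular.

Property (b) expresses exponential locality. Fix a site $x$ and choose $w(z)=\sum_{i=1}^d\cosh(\gamma|z_i-x_i|)$ with periodic distances. Each summand is a minimum over periodic images of solutions of $\Delta w=\theta w$, with $\theta=2(\cosh\gamma a-1)/a^2$. Hence $w$ is a weight whenever $\theta<\mu$. If $|\psi|\leq1$ and $\psi$ vanishes in the cube of radius $\rho$ around $x$, then $\|\psi\|_w\leq2e^{-\gamma\rho}$, and

$$
\big|\big(v_r^{(1)}[\phi]\,\psi\big)(x)\big|\leq2d\,q^3K\,\ell_r\,e^{-\gamma\rho}. \tag{33}
$$

Any rate $\gamma$ below the inverse correlation length of the free lattice theory with mass parameter $\mu$ is allowed.

Finally, $v$ is continuous, bounded and $C^1$ in the field. Its flow therefore exists in both directions on $[0,\Lambda^2]$ and consists of $C^1$ diffeomorphisms. Integrating (23) gives the bound $D$, so that $K\leq K_*$ along the trajectory. Grönwall's inequality with (24) then bounds the Jacobian and its inverse. This proves (c).

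## V. Applications

We now return to the two examples of [7]: the classical target action in Section V A, and feed-down flows in Section V B.

### A. Classical target action flows

For $V=\frac\mu2\phi^2+\frac\lambda8\phi^4$ with $\mu>0$ and any $\lambda\geq0$, the conditions (21) hold with

$$
\alpha^2=\frac{3\lambda}{2\mu},\qquad \beta=\frac{3\lambda}\mu,\qquad \sigma_r=0.
$$

Result 4 gives $\ell_r=15\lambda\Pi_r/(2\mu)$ and

$$
\|\dot\phi\|_\infty\leq\sqrt{\frac{3\lambda}{2\mu}}\;k^2\,\Pi_{k^2},\qquad \|\phi[\varphi]-\varphi\|_\infty\leq\sqrt{\frac{3\lambda}{8\mu}}\;T, \tag{34}
$$

where

$$
T=\int_0^{\Lambda^2}dr\,\Pi_r=\frac1{L^d}\sum_p\Big[\frac1{\hat p^2+\mu}-\frac1{\hat p^2+\mu+\Lambda^2}\Big].
$$

The non-perturbative field transformation is thus bounded by a subtracted one-loop tadpole.

In any dimension, $\Pi_r\leq a^{-d}(\mu+r)^{-2}$. For $d\leq3$ and $L\geq\mu^{-1/2}$, the inequality $\hat p^2\geq4p^2/\pi^2$ and a comparison of the sum with an integral give $\Pi_r\leq C_d(\mu+r)^{d/2-2}$. For such $L$, the bound $T$ is therefore uniform

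- in $L$ and $\Lambda$ at fixed $a$, for all $d$;
- in $L$ and $a$ at fixed $\Lambda$, for $d\leq3$;
- in $L$, $a$ and $\Lambda$, for $d=1$.

For $d=3$, $T$ tends to $(\sqrt{\mu+\Lambda^2}-\sqrt\mu)/(4\pi)$ in the continuum and infinite-volume limit.

As a check, the formal first-order term of (29) is $v=-\frac34\lambda\,\Pi_r\,(-\Delta+\mu)^{-1}\phi$. It solves (1) to this order and has the range allowed by (33). Its Jacobian is one tenth of the bound (24) with $q=K=1$.

It remains to identify the fundamental theory. We choose $\Gamma_\Lambda=S+\frac N2\ln(\Lambda^2/2\pi)$ and substitute $j+\xi=S^{(1)}[\varphi]+\Lambda^2\varphi$ in (13). This gives

$$
Z_\varphi[j]=\int d^N\varphi\,\det\Big(1+\frac{S^{(2)}}{\Lambda^2}\Big)\exp\Big[-S+j\cdot\varphi-\frac{|S^{(1)}-j|^2}{2\Lambda^2}\Big]. \tag{35}
$$

On a fixed lattice, (35) tends to the path integral of $S$ for $\Lambda\to\infty$ by dominated convergence, and so do all its derivatives with respect to $j$, $\mu$ and $\lambda$. Since $\min S=0$, Result 2 gives $\mathcal C_0=-\ln Z_\varphi[0]$. In this limit the flow therefore preserves all cumulants, on every finite lattice.

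For $N=1$ and $r>0$ the homogeneous solution $Zv\propto e^{J^2/2r}$ is not tempered, so the regular solution is unique. It is the solution bounded at $\phi\to\pm\infty$ that was selected in [7]. This explains the agreement found numerically there for the first two cumulants.

### B. Feed-down flows

In a complete feed-down flow [7], the target action has the LPA form, and both $v$ and $\mathrm{Tr}\,[R\,v^{(1)}G]$ vanish on constant fields. On such fields, (1) is then the LPA flow, including its constant part.

If this target action is admissible and $v$ is a regular solution of the full flow, (18) implies that the LPA free energy is exact. Whenever it is not, a regular complete feed-down flow does not exist. The higher orders must feed back at least into the constant part.

The obstruction is already present in the first order of the derivative expansion. For $\dot\phi=\zeta(\phi)(\partial\phi)^2$ and the flat regulator, the equation derived in Section V B of [7] reads

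$$
2\zeta V'=-(d+2)\,\kappa\,\frac{(V''')^2}{m^4}+4\kappa\,\frac{\zeta'}m-8\kappa\,\frac{\zeta V'''}{m^2}. \tag{36}
$$

Here $m=k^2+V''$, and $\kappa=A_dk^{d+2}/(d+2)$ with the positive loop factor $A_d$. With $U=(k^2V+\frac12V'^2)/(2\kappa)$, (36) is equivalent to

$$
\Big(\frac{\zeta\,e^{-U}}{m^2}\Big)'=\frac{d+2}4\,\frac{(V''')^2}{m^5}\,e^{-U}. \tag{37}
$$

Let $k>0$ and $m\geq\epsilon$, and let $V$ grow at least quadratically. For polynomially bounded $\zeta$, the bracket in (37) vanishes at $\phi\to\pm\infty$. The right-hand side is non-negative, so this is impossible unless $V'''\equiv0$.

For an even interacting potential, the solution that is polynomially bounded at $+\infty$ has $\zeta(0)<0$. The coefficient $\zeta/\phi$ used in [7] then has a pole at the origin. A divergence of this coefficient was anticipated there, and (37) shows that it cannot be avoided within this ansatz.

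## VI. Conclusion

We have shown that PIRG flows with finitely many modes exist and are exact for all admissible target actions. The only constraint is the conservation of the Gaussian integral (8), which fixes the constant part of the flow. The flowing field is given by (10), and the fundamental theory follows from (15). None of this requires a composite operator, and for interacting polynomial target actions there is none.

For convex local target potentials we have also constructed an exponentially local flowing field and proved the global existence of the field map. The bounds hold without truncation and at arbitrary coupling.

The results have limits, which suggest the next steps. (1) Result 4 concerns one field component and the regulator $k^2$, as its proof uses the positivity of the propagator. (2) It requires convex potentials. Non-convex initial conditions are covered by Results 1 and 2 with a running target action, but without control of the volume dependence. In particular, we make no uniform statement at a phase transition. (3) We have proved bounds that are uniform in the volume and the lattice spacing, but we have not proved convergence of the flowing field in these limits.

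## Appendix A: Tempered functions and Gaussian integrals

By (A2), $\|G\|\leq1/\epsilon$ and $|\phi(J)|\leq(|J|+|\Gamma^{(1)}[0]|)/\epsilon$. With (3), (A1) and the chain rule, all derivatives of $W$ are polynomially bounded. By (A3),

$$
W\leq\tfrac12J\cdot(R+c)^{-1}J+C.
$$

As $R$ is bounded, polynomial factors can be absorbed in (4) by lowering $c$. Hence $Z$ and all its derivatives are tempered.

Next, consider an eigendirection of $R$ with eigenvalue $\varrho\geq0$, and set $A=1/(\varrho+c)$ and $n=1-A\varrho(1-s^2)$. Then

$$
\Big\langle e^{\frac A2(sJ+\sqrt{1-s^2}\,\xi)^2}\Big\rangle=n^{-1/2}\,e^{As^2J^2/(2n)}\leq\Big(1+\frac\varrho c\Big)^{1/2}e^{AJ^2/2}, \tag{A.1}
$$

because $n\geq s^2$ and $n\geq c/(\varrho+c)$. The average in (10) therefore preserves (4) up to a factor $\det(1+R/c)^{1/2}$. The case $s=0$ shows that tempered functions have bounded Gaussian averages, uniformly in $r$.

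For compactly supported $F$, the first identity in (7) is an integration by parts after writing $J=R^{1/2}z$ with a standard Gaussian $z$. The second follows by differentiating the characteristic function $e^{-p\cdot Rp/2}$. Neither step requires $R$ to be invertible.

For tempered $F$ we insert a smooth cutoff in $J$ and remove it by dominated convergence, using the $r$-integrated form of the second identity. The same bounds, with a slightly smaller $c$, show that averages of continuous tempered functions are continuous in $r$. This gives the differential form.

## Appendix B: Estimates for the local flowing field

Let a variation $\delta J$ induce $y=\delta\phi=G\,\delta J$. From (26) we obtain

$$
\delta G=-G\,(V'''y)\,G,\qquad \delta g=-G\,\big[V'''y\,g+\delta u\big], \tag{B.1}
$$

with

$$
\delta u=\big(\tfrac12V''''\,b+\partial_rV''\big)y+\tfrac12V'''\,\delta b,\qquad \delta b(x)=-2\sum_zG_{xz}\,(V'''y)(z)\,G^2(z,x).
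$$

If $|y|\leq Yw$, then (21), (30) and (31) give $|\delta b|\leq2q\alpha\Pi_rYw$, and hence

$$
|\delta u|\leq\big(\tfrac12\beta\,\Pi_r+\alpha\sigma_r+q\alpha^2\Pi_r\big)\,Y\,V''w. \tag{B.2}
$$

### 1. Convergence of the construction

The constants in this part may depend on $N$. By (B.1), (B.2) and (31) with $w=1$, the quantities $G$, $g$ and their first $J$-derivatives are bounded. Thus $f$ and the drift in (27) have bounded first and second derivatives.

Under these conditions $\mathbb Ef(X_\tau)$ is $C^2$ in $J$, may be differentiated under the expectation, and solves the backward equation $\partial_\tau\mathbb Ef=\mathcal L\,\mathbb Ef$ [27].

As a quadratic form, $1-rG\geq\omega=\mu/(\mu+\Lambda^2)$. Two solutions of (27) with the same noise therefore approach each other at the rate $\omega$, and $\|M_{\tau',\tau}\|\leq e^{-\omega(\tau-\tau')}$ in the Euclidean norm. Since $f$ is Lipschitz and $\nu_r$ is invariant, $\mathbb Ef(X_\tau)-\nu_r(f)=O(e^{-\omega\tau})$, locally uniformly in $J$.

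The gradient $\nabla\,\mathbb Ef(X_\tau)=\mathbb E\,[M_{0,\tau}g_\tau]$ decays at the same rate. So does its derivative, by Duhamel's formula

$$
\delta M_{0,\tau}=\int_0^\tau d\tau'\,M_{0,\tau'}\,r\,\delta G_{\tau'}\,M_{\tau',\tau}. \tag{B.3}
$$

Hence $\Psi$ is $C^2$, its gradient is (29), and integrating the backward equation gives $-\mathcal L\Psi=f-\nu_r(f)$. This is (25).

For a fixed Brownian path, the solution of (27) depends continuously on $(r,J)$, including at $r=0$. By dominated convergence, so do $v$ and its derivative.

### 2. Derivative of the flowing field

We vary the initial field by $\delta\phi=\psi$ with $|\psi|\leq w$, so that $\delta X_0=G[\phi]^{-1}\psi$. The linearisation of (27) is $\partial_\tau\delta X=-\delta X+r\,y$, with $y_\tau=G_\tau\,\delta X_\tau$. Therefore

$$
y_\tau=e^{-\tau}\,G_\tau G[\phi]^{-1}\psi+\int_0^\tau d\tau'\,e^{-(\tau-\tau')}\,rG_\tau\,y_{\tau'}. \tag{B.4}
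$$

The Laplacian cancels in the first term,

$$
G_\tau G[\phi]^{-1}\psi=\psi+G_\tau\big[(V''(\phi)-V''_\tau)\,\psi\big].
$$

Since $V''_\tau\geq\mu$ and $K\geq1$, we have $|V''(\phi)-V''_\tau|\leq KV''_\tau$. By (31), the last expression is thus bounded in modulus by $(1+qK)w\leq2qKw$.

Using $rG_\tau w\leq w$ in (B.4) and applying Grönwall's inequality to $e^\tau\|y_\tau\|_w$, we find

$$
|y_\tau|\leq Yw\quad\text{for all }\tau,\qquad Y=2qK. \tag{B.5}
$$

Now we vary (29), insert (B.1) and (B.3), and exchange the two time integrals. This leads to

$$
\delta\tilde v_0=-\int_0^\infty d\tau\,M_{0,\tau}\,G_\tau\Big[V'''y\,\big(g+rG\tilde v\big)+\delta u\Big]_\tau. \tag{B.6}
$$

From $|u|\leq\eta_rV''$, $|\tilde v|\leq\eta_r$ and (31) with $w=1$ we obtain

$$
|g+rG\tilde v|\leq\eta_r\,G\,[V''+r]\leq\eta_r.
$$

Together with (B.2), the square bracket in (B.6) is bounded in modulus by

$$
\Big(\alpha\eta_r+\tfrac12\beta\,\Pi_r+\alpha\sigma_r+q\alpha^2\Pi_r\Big)\,Y\,V''w\;\leq\;\tfrac12\,q\,\ell_r\,Y\,V''w.
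$$

Finally, (32) and (B.5) give $|\delta\tilde v_0|\leq q^3K\ell_r\,w$ for every realisation of the noise. Taking the expectation proves (24).
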